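\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{Structure vs.\ Randomness via Leading Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cohen and Moshkovitz that the slice, geometric and analytic ranks of a $3$-tensor satisfy $\SR\le 3\GR$ over every perfect field, and $3\GR\le 8.13\AR$ over every finite field other than $\FF_2$. The original proof returns from the algebraic closure to the ground field by means of geometric invariant theory. We replace that step by a dimension count for spaces of leading coefficients. As a by-product, the constant $3$ improves to $5/2$.
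\end{abstract}

\section{Introduction}

A linear map has a large kernel exactly when it is a sum of a few maps of rank one. This note concerns the corresponding statement for bilinear maps. The kernel of a bilinear map is an algebraic variety, whose size can be measured by its dimension or, over a finite field, by its number of points.

\subsection{Structure vs.\ randomness}

A \emph{$3$-tensor} over a field $\FF$ is a trilinear form $T(x,y,z)$ on $\FF^{n_1}\times\FF^{n_2}\times\FF^{n_3}$. The same coefficients define a trilinear form over any extension of $\FF$, and in particular over the algebraic closure $\Fb$. Put
\[
\ker T=\{(x,y)\in\Fb^{n_1}\times\Fb^{n_2}\mid T(x,y,\cdot)=0\}.
\]
We compare three parameters.
\begin{itemize}
\item The \emph{slice rank} $\SR(T)$ \cite{Tao} is the least number of terms needed to write $T$ as a sum of products, each of a linear form in one of $x,y,z$ and a bilinear form in the other two. All coefficients must lie in $\FF$.
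\item The \emph{geometric rank} \cite{KMZ} is $\GR(T)=n_1+n_2-\dim\ker T$.
\item The \emph{analytic rank} \cite{GW}, for $\FF=\FF_q$, is $\AR(T)=-\log_q\mathbb{E}_{x,y,z}\,\chi(T(x,y,z))$. Here $\chi$ is a nontrivial additive character and $x,y,z$ are independent uniform vectors over $\FF$.
\end{itemize}
Both $\GR(T)$ and $\AR(T)$ are at most $\SR(T)$ \cite{KMZ,Lovett}. Our aim is a simple proof of the following converse.

\begin{main}[Cohen and Moshkovitz \cite{CM}]\label{main}
Let $T$ be a $3$-tensor over $\FF$. If $\FF$ is perfect, then
\[
\SR(T)\le 3\GR(T).
\]
If $\FF$ is finite and $\FF\ne\FF_2$, then moreover
\[
3\GR(T)\le 8.13\AR(T).
\]
\end{main}

Adiprasito, Kazhdan and Ziegler \cite{AKZ} independently obtained similar results. Both papers first decompose $T$ over $\Fb$ and then invoke a theorem of Derksen \cite{Derksen}: returning to a perfect ground field increases the slice rank by a factor of at most $3/2$. This is their deepest ingredient. It rests on the $G$-stable rank and on Kempf's theory of instability in geometric invariant theory.

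Lampert \cite{Lampert} later gave an elementary proof that $\SR(T)=O(\AR(T))$, and Moshkovitz and Zhu \cite{MZ}, also by elementary means, obtained $\SR(T)\le(3+\frac{2}{q-1})\AR(T)$ for every $q$, including $q=2$. These arguments average over the points of a finite vector space and bypass the geometric rank, so they do not give the first inequality of Theorem~\ref{main}. For tensors of any order, Chen and Ye have proved that partition rank is stable under extensions of infinite perfect fields \cite{CYinf} and is equivalent to analytic rank over finite fields \cite{CYfin}, with constants depending on the order. We know of no earlier proof of Theorem~\ref{main} that avoids Derksen's theorem.

\subsection{Proof overview}

The proof consists of three short lemmas. Beyond linear algebra, it uses only the primitive element theorem, basic dimension theory, and B\'ezout's inequality for $n$ equations in $n$ unknowns. It quotes no result about tensors.

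The new step is Lemma~\ref{lem:descent}, which takes the place of Derksen's theorem. A vector over an extension $\FF(\theta)$ of degree $d$ is a polynomial in $\theta$ whose coefficients are vectors over $\FF$. If $T$ vanishes on three such polynomials whose degrees sum to less than $d$, then it vanishes on their leading coefficients. Thus one triple of subspaces over $\FF(\theta)$ on which $T$ vanishes yields many such triples over $\FF$, and we average their codimensions. The closest earlier idea we know is the use of polynomial interpolation in \cite{CYstab,MZstab} to compare ranks over different fields, through the rank and subrank of field multiplication.

The other two lemmas streamline arguments of \cite{CM}, and their ideas are not new. Lemma~\ref{lem:tangent} supplies the triple of subspaces over $\Fb$. It is the tangent space argument of \cite{CM}, which uses the stratification by rank from \cite{KMZ}; the calculation with minors goes back at least to Flanders \cite{Flanders}. We take the tangent space to a stratum directly, and so need neither induction on the rank nor the primality of determinantal ideals. Lemma~\ref{lem:count} is the point count of \cite{CM} for quadrics. By the standard device of adjoining the equations $x_i^q=x_i$ (see, e.g., \cite{CafMat}), we obtain it from a single use of B\'ezout's inequality, without introducing the degree of a variety.

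\paragraph{Paper organization.}
Section~\ref{sec:tan} works over the algebraic closure. Section~\ref{sec:SRGR} descends to $\FF$, and Section~\ref{sec:GRAR} counts points and completes the proof of Theorem~\ref{main}. Section~\ref{sec:disc}, which is not needed for that proof, improves the constant and shows that the perfectness hypothesis cannot be dropped.

\section{Tangent spaces and vanishing subspaces}\label{sec:tan}

\subsection{Background from algebraic geometry}

By a \emph{variety} we mean a Zariski locally closed subset of $\Fb^n$, possibly reducible. The dimension of a finite union is the largest dimension of its members, and a proper closed subset of an irreducible variety has smaller dimension. The \emph{tangent space} to a variety $X\subseteq\Fb^n$ at $p\in X$ is the linear space
\[
\mathbf{T}_pX=\{u\in\Fb^n\mid h(p+tu)\equiv0\pmod{t^2}\text{ for every polynomial $h$ vanishing on $X$}\}.
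\]
We use the following textbook facts. See \cite[Chapters~1 and~2]{Shaf} for the first two and \cite[Example~12.3.1]{Fulton} for the third.

\begin{fact}\label{fact:fiber}
If a polynomial map $Y\to X$ between nonempty varieties has all its fibers of dimension at most $m$, then $\dim Y\le\dim X+m$.
\end{fact}

\begin{fact}\label{fact:tangent}
Every nonempty variety $X$ has a point $p$ with $\dim\mathbf{T}_pX\ge\dim X$.
\end{fact}

\begin{fact}[B\'ezout's inequality]\label{fact:bezout}
If $n$ polynomials of degrees at most $d_1,\dots,d_n$ have finitely many common zeros in $\Fb^n$, then they have at most $d_1\cdots d_n$ common zeros.
\end{fact}

\subsection{Vanishing subspaces over the algebraic closure}

\begin{lemma}\label{lem:tangent}
Let $T$ be a $3$-tensor over any field $\FF$, and let $g=\GR(T)$. There are an integer $0\le r\le g$ and subspaces $U\subseteq\Fb^{n_1}$, $V\subseteq\Fb^{n_2}$, $W\subseteq\Fb^{n_3}$ such that $T$ vanishes on $U\times V\times W$ and
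\[
\codim U\le g-r,\qquad \codim V=\codim W=r.
\]
\end{lemma}

\begin{proof}
Write $T(x,y,z)=y^{\top}M(x)z$, where $M(x)$ is a matrix of linear forms, and let
\[
X_r=\{x\in\Fb^{n_1}\mid\rank M(x)=r\}.
\]
For some $r$, the part of $\ker T$ lying over $X_r$ has the full dimension $n_1+n_2-g$. Its fiber over $x\in X_r$ is the left kernel of $M(x)$, which has dimension $n_2-r$. So $\dim X_r\ge n_1-(g-r)$ by Fact~\ref{fact:fiber}. By Fact~\ref{fact:tangent}, there is $p\in X_r$ such that $U=\mathbf{T}_pX_r$ has codimension at most $g-r$. In particular, $r\le g$.

Change the $y$ and $z$ coordinates, which does not affect $X_r$, so that $M(p)=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. For $j,k>r$, let $h(x)$ be the minor of $M(x)$ on rows $1,\dots,r,j$ and columns $1,\dots,r,k$. Then $h$ vanishes on $X_r$. Since $M(p+tu)=M(p)+tM(u)$, expanding the determinant gives
\[
h(p+tu)\equiv t\,M(u)_{jk}\pmod{t^2}.
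\]
Hence $M(u)_{jk}=0$ for all $u\in U$ and all $j,k>r$. Take $V=\{y\mid y_1=\dots=y_r=0\}$ and $W=\{z\mid z_1=\dots=z_r=0\}$.
\end{proof}

\section{Slice rank vs.\ geometric rank}\label{sec:SRGR}

This section establishes the first half of Theorem~\ref{main}.

\begin{theorem}\label{thm:SRGR}
Every $3$-tensor $T$ over a perfect field satisfies $\SR(T)\le3\GR(T)$.
\end{theorem}

We need the usual link between vanishing subspaces and slice rank.

\begin{fact}\label{fact:SR}
Let $T$ be a $3$-tensor over $\FF$ that vanishes on $U\times V\times W$, where $U\subseteq\FF^{n_1}$, $V\subseteq\FF^{n_2}$, $W\subseteq\FF^{n_3}$ are subspaces of codimensions $a,b,c$. Then $\SR(T)\le a+b+c$.
\end{fact}

\begin{proof}
Choose coordinates in which $U,V,W$ are defined by the vanishing of the first $a$, $b$, $c$ variables of $x$, $y$, $z$, respectively. Every monomial of $T$ contains one of these $a+b+c$ variables. Assign each monomial to one such variable and collect terms.
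\end{proof}

\subsection{Descent by leading coefficients}

Almost the same bound holds when the subspaces are defined only over a simple extension.

\begin{lemma}\label{lem:descent}
Let $T$ be a $3$-tensor over $\FF$, and let $\KK=\FF(\theta)$ be a finite extension. Suppose that $T$ vanishes on $U\times V\times W$, where $U\subseteq\KK^{n_1}$, $V\subseteq\KK^{n_2}$, $W\subseteq\KK^{n_3}$ are $\KK$-subspaces of codimensions $a,b,c$. Then the slice rank of $T$ over $\FF$ satisfies
\[
\SR(T)\le 2a+2b+c.
\]
\end{lemma}

\begin{proof}
Let $d=[\KK:\FF]$. Each $u\in\KK^{n_1}$ has a unique expression $u_0+u_1\theta+\dots+u_{d-1}\theta^{d-1}$ with $u_0,\dots,u_{d-1}\in\FF^{n_1}$. For $0\le i<d$, define the $\FF$-spaces
\[
U_{\le i}=\{u\in U\mid u_\ell=0\text{ for all }\ell>i\},\qquad
U_i=\{u_i\mid u\in U_{\le i}\}\subseteq\FF^{n_1},
\]
and put $U_{\le-1}=0$. The surjection $U_{\le i}\to U_i$ given by $u\mapsto u_i$ has kernel $U_{\le i-1}$. Therefore $\sum_i\dim U_i=\dim_\FF U=d(n_1-a)$. Define $V_j\subseteq\FF^{n_2}$ and $W_k\subseteq\FF^{n_3}$ in the same way. The codimensions $a_i,b_j,c_k$ of $U_i,V_j,W_k$ then satisfy
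\begin{equation}\label{eq:sum}
\sum_{i=0}^{d-1}a_i=da,\qquad\sum_{j=0}^{d-1}b_j=db,\qquad\sum_{k=0}^{d-1}c_k=dc.
\end{equation}

Suppose that $i+j+k<d$. For $u\in U_{\le i}$, $v\in V_{\le j}$ and $w\in W_{\le k}$, trilinearity gives
\[
0=T(u,v,w)=T(u_i,v_j,w_k)\,\theta^{i+j+k}+(\text{lower powers of }\theta),
\]
with all coefficients in $\FF$. As $1,\theta,\dots,\theta^{d-1}$ are linearly independent over $\FF$, we get $T(u_i,v_j,w_k)=0$. Thus $T$ vanishes on $U_i\times V_j\times W_k$, and by Fact~\ref{fact:SR},
\begin{equation}\label{eq:triple}
\SR(T)\le a_i+b_j+c_k\qquad\text{whenever } i+j+k<d.
\end{equation}

Sum \eqref{eq:triple} over the $d$ triples
\[
(i,j,k)=\big(\lfloor\ell/2\rfloor,\ \lceil\ell/2\rceil,\ d-1-\ell\big),\qquad 0\le\ell<d.
\]
Each value of $i$ occurs at most twice, as does each value of $j$, and each value of $k$ occurs once. So \eqref{eq:sum} gives $d\SR(T)\le 2da+2db+dc$.
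\end{proof}

\subsection{Combining the two lemmas}

\begin{proof}[Proof of Theorem~\ref{thm:SRGR}]
Take $g,r,U,V,W$ as in Lemma~\ref{lem:tangent}, and choose bases of $U$, $V$ and $W$. Their entries, in the original coordinates, generate a finite extension $\KK$ of $\FF$. Since $\FF$ is perfect, this extension is separable, so $\KK=\FF(\theta)$ for some $\theta$ by the primitive element theorem. The $\KK$-spans of the three bases have the same codimensions as $U,V,W$, and $T$ vanishes on their product. By Lemma~\ref{lem:descent},
\[
\SR(T)\le2(g-r)+2r+r=2g+r\le3g.\qedhere
\]
\end{proof}

\section{Geometric rank vs.\ analytic rank}\label{sec:GRAR}

We prove the second half of Theorem~\ref{main} in the sharper form given in \cite{CM}.

\begin{proposition}\label{prop:GRAR}
Every $3$-tensor $T$ over $\FF_q$ satisfies $\AR(T)\ge(1-\log_q2)\GR(T)$.
\end{proposition}

\subsection{B\'ezout meets the field equations}

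\begin{lemma}\label{lem:count}
Let $\FF=\FF_q$. Let $Z\subseteq\Fb^n$ be the common zero set of some polynomials of degree at most $2$, and suppose that $Z$ is nonempty of codimension $g$. Then $|Z\cap\FF^n|\le2^gq^{n-g}$.
\end{lemma}

\begin{proof}
For $1\le i\le g$, let $L_i$ be the $\Fb$-span of the polynomials defining $Z$. For $g<i\le n$, let $L_i$ be the $\Fb$-span of $x_1^q-x_1,\dots,x_n^q-x_n$. The common zero set of $L_i$ is $Z$ in the first case and $\FF^n$ in the second. In both cases it contains $Z\cap\FF^n$ and has dimension at most $n-i$.

Starting from $Y_0=\Fb^n$, we choose $h_i\in L_i$ one at a time so that $Y_i=\{h_1=\dots=h_i=0\}$ has dimension at most $n-i$. Given $Y_{i-1}$, consider its irreducible components of dimension $n-i+1$. None lies in the common zero set of $L_i$. So for each of these components, the members of $L_i$ vanishing on it form a proper subspace. As $\Fb$ is infinite, some $h_i\in L_i$ lies outside these finitely many subspaces, and then $\dim Y_i\le n-i$.

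The set $Y_n$ is finite and contains $Z\cap\FF^n$. By Fact~\ref{fact:bezout}, it has at most $2^gq^{n-g}$ points.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:GRAR}]
Let $n=n_1+n_2$. For fixed $(x,y)\in\FF_q^n$, the average of $\chi(T(x,y,z))$ over $z$ is $1$ if $(x,y)\in\ker T$, and $0$ otherwise. The set $\ker T$ contains $0$ and is defined by bilinear equations, so Lemma~\ref{lem:count} gives
\[
q^{-\AR(T)}=\frac{|\ker T\cap\FF_q^n|}{q^n}\le\Big(\frac2q\Big)^{\GR(T)}.
\]
Now take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{thm:SRGR} is the first assertion. For $q\ge3$, Proposition~\ref{prop:GRAR} yields
\[
3\GR(T)\le\frac{3}{1-\log_32}\,\AR(T),
\]
and $3/(1-\log_32)=8.128\ldots<8.13$.
\end{proof}

\section{Discussion and open questions}\label{sec:disc}

\paragraph{A better constant.}
The triples at the end of the proof of Lemma~\ref{lem:descent} were chosen for simplicity, and other choices give more. Let $\alpha,\beta,\gamma$ be nonnegative random variables with sum $1$ whose densities are bounded by $\lambda,\mu,\nu$, respectively. Almost surely $\lfloor d\alpha\rfloor+\lfloor d\beta\rfloor+\lfloor d\gamma\rfloor<d$. Moreover, $\lfloor d\alpha\rfloor$ takes each value with probability at most $\lambda/d$, and similarly for $\beta$ and $\gamma$. Taking expectations in \eqref{eq:triple} and using \eqref{eq:sum}, we obtain
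\[
\SR(T)\le\lambda a+\mu b+\nu c.
\]

We apply this to a classical coupling of three uniform variables with constant sum. Let $\xi_1$ be uniform on $[0,1)$, and put $\xi_2=\{\xi_1+\frac12\}$ and $\xi_3=1-\{2\xi_1\}$, where braces denote the fractional part. All three are uniform on the unit interval, and their sum is $3/2$. The choice $(\alpha,\beta,\gamma)=\frac23(\xi_1,\xi_2,\xi_3)$ gives $\SR(T)\le\frac32(a+b+c)$, which recovers Derksen's factor. If instead $\varepsilon\in\{0,1\}$ is an independent fair bit and
\[
(\alpha,\beta,\gamma)=\tfrac25\,(\xi_1,\ \xi_2+\varepsilon,\ \xi_3+1-\varepsilon),
\]
then we may take $(\lambda,\mu,\nu)=(\frac52,\frac54,\frac54)$. With $a\le g-r$ and $b=c=r$, as in the proof of Theorem~\ref{thm:SRGR}, this shows that
\[
\SR(T)\le\tfrac52\GR(T)\qquad\text{over every perfect field.}
\]

\paragraph{Imperfect fields.}
Perfectness was used only to find a primitive element. Without it, no linear bound holds in general. Let $\FF=\FF_2(s_1,s_2,\dots)$ with the $s_i$ indeterminates, and let $\KK=\FF(\sqrt{s_1},\dots,\sqrt{s_m})$, an extension of degree $2^m$. Consider the $\FF$-trilinear form $T(x,y,z)=z(xy)$, where $x,y\in\KK$ and $z\in\operatorname{Hom}_\FF(\KK,\FF)$.

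The linear factors of a shortest slice decomposition of $T$ define $\FF$-subspaces $U,V,W$ of total codimension at most $\SR(T)$ on whose product $T$ vanishes. If $U=0$, then $\codim U=2^m$. Otherwise $U$ contains some $x\ne0$. The bilinear form $T(x,\cdot,\cdot)$ is then nondegenerate, so $\codim V+\codim W\ge2^m$. In either case $\SR(T)\ge2^m$.

On the other hand, $\KK\otimes_\FF\Fb\cong\Fb[e_1,\dots,e_m]/(e_1^2,\dots,e_m^2)$. Use the monomial basis for $x$ and $y$, and its dual basis, indexed by complements, for $z$. Then $T$ becomes $\sum x_Iy_Jz_L$, summed over all ordered partitions $I\sqcup J\sqcup L=\{1,\dots,m\}$, with empty parts allowed. As in the cap-set argument \cite{Tao}, one of the three parts has size at most $m/3$. Geometric rank is at most the slice rank over $\Fb$ \cite[Theorem~4.1]{KMZ}, so
\[
\GR(T)\le3\sum_{i\le m/3}\binom mi\le3\cdot1.89^m.
\]
Hence $\SR(T)/\GR(T)$ is unbounded over $\FF$.\footnote{This contradicts the bound $\SR\le3\GR+3$ stated for all fields in the preprint \cite[Theorem~4.5]{Chen}. The proof there uses its Corollary~4.4, which asserts that any lift of a tensor from characteristic $p$ to characteristic $0$ raises the geometric rank by at most one. That assertion fails when the zero tensor is lifted to $p$ times a large identity tensor.}

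\paragraph{The optimal constant.}
The $3\times3$ determinant has geometric rank $2$ and slice rank $3$ \cite{CM}. The least $C$ such that $\SR\le C\cdot\GR$ over all perfect fields therefore lies between $3/2$ and $5/2$. Over algebraically closed fields $C=2$ is admissible, as shown in \cite{CM} and as follows from Lemma~\ref{lem:tangent} and Fact~\ref{fact:SR}. Is it admissible over every perfect field?

\end{document}
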